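\documentclass[prd,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\nst}{n_{\text{st}}}
\newcommand{\nun}{n_{\text{un}}}
\newcommand{\nma}{n_{\text{ma}}}
\newcommand{\nb}{n_{\text{b}}}

\begin{document}

\title{The number of circular orbits around $N$ collinear extreme Reissner-Nordstr{\o}m black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the circular orbits of neutral test particles around $N$ extreme Reissner-Nordstr{\o}m black holes with arbitrary masses and arbitrary positions on an axis. For two black holes, W\"unsch \textit{et al.} found between two and four photon orbits numerically. We prove that, for every $N$, the number of photon orbits lies between $N$ and $3N-2$, that at most $N-1$ of them are stable, and that the timelike circular orbits form at most $2N-1$ connected families. All of these bounds are attained for every $N$. The upper bounds follow from writing the photon orbits as the fixed points of an antiholomorphic map of degree $N$. Their sharpness follows from a calculation of a Brouwer degree.
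\end{abstract}

\maketitle

% -----------------------------------------------------------------
\section{Introduction}\label{sec:intro}

Circular photon orbits, also called light rings, connect the geometry of a black hole with its shadow and with the gravitational waves that it emits. Unstable photon orbits govern the high-frequency ringdown~\cite{Cardoso}, whereas stable ones trap radiation and can make its decay logarithmically slow~\cite{Keir}. For a system of several black holes, it is therefore natural to ask how many orbits of each kind there can be.

The Majumdar-Papapetrou spacetimes~\cite{Majumdar,Papapetrou,HartleHawking} allow this question to be posed exactly. They contain any number $N$ of extreme Reissner-Nordstr{\o}m (RN) black holes at rest, and they are axisymmetric when the black holes lie on a line. They have recently also been used to study long-lived quasinormal modes of multiple black holes~\cite{TangTao}.

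Previous counts concern mainly the dihole, $N=2$. W\"unsch, M\"uller, Weiskopf, and Wunner~\cite{Wuensch} determined the curve on which its circular orbits lie. For unequal masses, their numerical examples show between two and four photon orbits and up to three ranges of timelike orbits. Shipley and Dolan~\cite{ShipleyDolan,DolanShipley} showed that one photon orbit can be stable in both the radial and the vertical direction, and they mapped the parameter region in which this happens. Nakashi and Igata~\cite{Nakashi1,Nakashi2} analyzed the stable timelike orbits and found critical mass ratios.

For general $N$, a winding number argument gives a lower bound. Extending Ref.~\cite{CunhaHerdeiro}, Cunha, Herdeiro, and Novo~\cite{CunhaNovo} showed that $N$ collinear nonextreme black holes have at least $N$ photon orbits; see Moreira \textit{et al.}~\cite{Moreira} for the extreme dihole. Such an argument cannot limit the number of additional orbits, since these come in pairs whose contributions cancel. Local stability criteria~\cite{DolanShipley,Shipley} do not limit it either. The question resembles Maxwell's problem of counting the equilibria of point charges, in which even the conjectured quadratic bound fails~\cite{Arathoon}.

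Our main contribution is the exact maximum for all $N$. There are at most $3N-2$ photon orbits, at most $N-1$ stable ones, and at most $2N-1$ families of timelike circular orbits (Sec.~\ref{sec:upper}), and these numbers occur (Sec.~\ref{sec:sharp}). We are not aware of an earlier sharp upper bound for any $N\geq3$.

The idea of counting with Fatou's theorem on critical orbits is due to Khavinson and \'Swi\c{a}tek~\cite{KS}. They showed that $\bar\zeta=p(\zeta)$ has at most $3N-2$ solutions for a polynomial $p$ of degree $N\geq2$, and Geyer~\cite{Geyer} proved that this is sharp. The method has since been applied to gravitational lenses~\cite{KN}, Green's functions on tori~\cite{BE}, and quadrature domains~\cite{LeeMakarov}. These results do not cover our problem, because every mass term in the orbit equation depends on both $\zeta$ and $\bar\zeta$. The new step is to show that the complexified equation nevertheless defines a single-valued map with at most $N-1$ critical points. Sharpness requires a separate argument, which also differs from the polynomial case.

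% -----------------------------------------------------------------
\section{Metric of $N$ collinear extreme Reissner-Nordstr{\o}m black holes}\label{sec:metric}

In cylindrical coordinates and geometric units, the line element is
\begin{equation}
 ds^2=-\frac{dt^2}{U^2}+U^2\left(d\rho^2+\rho^2d\varphi^2+dz^2\right)
 \label{eq:metric}
\end{equation}
with
\begin{equation}
 U=1+\sum_{j=1}^N\frac{M_j}{r_j},\qquad r_j=\sqrt{\rho^2+(z-z_j)^2}.
 \label{eq:U}
\end{equation}
The masses $M_j$ are positive, and $z_1<\dots<z_N$. We call the interval $(z_l,z_{l+1})$ the gap $l$ and denote its length by $d_l$.

A geodesic with energy $E$ and angular momentum $L_z$ obeys $\dot\rho^2+\dot z^2+2V_{\text{eff}}=E^2$, where
\begin{equation}
 V_{\text{eff}}=\frac12\left(\frac{L_z^2}{\rho^2U^4}-\frac{\kappa}{U^2}\right)
\end{equation}
and $\kappa=0$ or $-1$ in the null or timelike case. A circular orbit is a geodesic with constant $\rho>0$ and constant $z$. We count the two senses of rotation as one orbit. In terms of the local velocity $\beta$, the conditions for such an orbit are~\cite{Wuensch}
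\begin{equation}
 \partial_zU=0,\qquad \beta^2U+(1+\beta^2)\rho\,\partial_\rho U=0 .
 \label{eq:circular}
\end{equation}

For light, $V_{\text{eff}}=L_z^2/(2W^4)$ with $W=\sqrt\rho\,U$. The photon orbits are thus the stationary points of $W$. We call a stationary point \emph{stable} if the Hessian of $W$ is negative definite, \emph{unstable} if it is indefinite, and \emph{marginal} if it is singular. Equation~\eqref{eq:eigen} below shows that there is no other case. The three numbers are denoted by $\nst$, $\nun$, and $\nma$, and their sum by $n$.

In Sec.~\ref{sec:sharp}, we will need to vary the exponent of the potential. We therefore work with
\begin{equation}
 W=\rho^sU,\qquad U=1+\sum_{j=1}^N\frac{M_j}{r_j^{2s}},\qquad 0<s\leq\frac12 .
 \label{eq:W}
\end{equation}
The physical case is $s=1/2$.

Let $\HH$ and $\HH^-$ be the open upper and lower half-planes. We put $\zeta=z+i\rho\in\HH$ and $\zeta-z_j=r_j\ee^{i\theta_j}$ with $0<\theta_j<\pi$. Differentiating Eq.~\eqref{eq:W} gives
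\begin{equation}
 \partial_\zeta W=\frac{s\rho^{s-1}}{2i}\,H(\zeta,\bar\zeta),
 \label{eq:grad}
\end{equation}
where
\begin{equation}
 H(\zeta,\omega)=1+\sum_{j=1}^NM_j\frac{(\omega-z_j)^{1-s}}{(\zeta-z_j)^{1+s}} .
 \label{eq:H}
\end{equation}
All powers are principal values, so that $H$ is holomorphic on $\HH\times\HH^-$.

To each point $\zeta$, we assign the weights and unit vectors
\begin{equation}
 w_0=\frac1U,\quad w_j=\frac{M_j}{r_j^{2s}U},\quad \ep_0=1,\quad \ep_j=\ee^{-2i\theta_j},
\end{equation}
and the moments
\begin{equation}
 \mu_k(\zeta)=\sum_{j=0}^Nw_j\,\ep_j^k .
 \label{eq:moments}
\end{equation}
The weights add up to one, and $H(\zeta,\bar\zeta)=U\mu_1$. The stationary points are therefore the zeros of $\mu_1$. Using $1/(\zeta-z_j)=(1-\ep_j)/(2i\rho)$, we find at such a point
\begin{equation}
 \partial_\zeta H=\frac{(1+s)U\mu_2}{2i\rho},\qquad
 \partial_\omega H=\frac{(1-s)U}{2i\rho}.
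 \label{eq:dH}
\end{equation}
The eigenvalues $2\partial_\zeta\partial_{\bar\zeta}W\mp2|\partial_\zeta^2W|$ of the Hessian are then
\begin{equation}
 -\frac{sW}{2\rho^2}\Big[1-s\pm(1+s)|\mu_2|\Big].
 \label{eq:eigen}
\end{equation}
In particular, a photon orbit is stable exactly if $|\mu_2|<1/3$. We call a point with $\mu_1=\mu_2=0$ \emph{isotropic}. Such a point is stable.

We will use two properties of a probability distribution on the unit circle with $\mu_1=0$. If it is carried by at most two points, these are antipodal and $|\mu_2|=1$. If it is carried by three points $\ep,\ep',\ep''$, then
\begin{equation}
 |\mu_2|=|\ep+\ep'+\ep''| .
 \label{eq:three}
\end{equation}
Indeed, each of the three points solves $x^2-\sigma_1x+\sigma_2-\sigma_3\bar x=0$, where the $\sigma_k$ are their elementary symmetric functions. Averaging gives $\mu_2=-\sigma_2=-\sigma_3\bar\sigma_1$. Hence $\mu_1=\mu_2=0$ requires at least three points. If there are exactly three, they form an equilateral triangle and have equal weights.

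% -----------------------------------------------------------------
\section{Bounds on the number of circular orbits}\label{sec:upper}

\subsection{Null geodesics}\label{sec:upperNull}

We first show that, for fixed $\zeta\in\HH$, the equation $H(\zeta,\omega)=0$ has at most one solution $\omega\in\HH^-$. Define
\begin{equation}
 u=\frac{2i}{\zeta-\omega},\qquad \Phi(\zeta,\omega)=u^{1-s}H(\zeta,\omega).
\end{equation}
As $\omega$ runs through $\HH^-$, the variable $u$ runs through the disk $\operatorname{Re}(1/u)>\rho/2$. Because $u(\omega-z_j)=u(\zeta-z_j)-2i$, differentiation at fixed $\zeta$ yields
\begin{equation}
 \frac{\partial\Phi}{\partial u}=(1-s)\bigg(u^{-s}+\sum_{j=1}^NM_jv_j^{\,s}\bigg)
 \label{eq:dPhi}
\end{equation}
with
\begin{equation}
 v_j=\frac{1}{u(\zeta-z_j)(\omega-z_j)}
    =\frac1{2i}\left(\frac1{\omega-z_j}-\frac1{\zeta-z_j}\right).
\end{equation}
The second form shows that $\operatorname{Re}v_j>0$. The power $v_j^s$ in Eq.~\eqref{eq:dPhi} is the principal one, since this is so at $\omega=\bar\zeta$ and $\HH^-$ is connected. Every term of Eq.~\eqref{eq:dPhi} thus has a positive real part. Integrating along the segment between two points of the disk, we see that $\Phi$ is injective in $u$, and hence in $\omega$. This is the Noshiro-Warschawski criterion~\cite{Duren}. We also have $\partial_\omega\Phi\neq0$.

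Let $\Omega\subset\HH$ be the set of those $\zeta$ for which a solution exists, and call the solution $\omega=f(\zeta)$. By the implicit function theorem, $\Omega$ is open and $f:\Omega\to\HH^-$ is holomorphic. The stationary points of $W$ are exactly the fixed points of the antiholomorphic map
\begin{equation}
 F:\Omega\to\HH,\qquad F(\zeta)=\overline{f(\zeta)} .
\end{equation}
At a fixed point, Eq.~\eqref{eq:dH} gives
\begin{equation}
 f'=-\frac{1+s}{1-s}\,\mu_2 .
 \label{eq:multiplier}
\end{equation}
By Eq.~\eqref{eq:eigen}, stable, marginal, and unstable points correspond to $|f'|<1$, $|f'|=1$, and $|f'|>1$, respectively.

Note that $\Omega\neq\HH$. If all $\theta_j<s\pi/(1+s)$, every term of the sum in Eq.~\eqref{eq:H} has a negative imaginary part for all $\omega\in\HH^-$, and there is no solution.

Next, we determine the degree of $f$. We fix $\omega\in\HH^-$ and count the zeros of $H(\cdot,\omega)$ by the argument principle. The contour $\mathcal C$ follows the real axis from left to right, passes above each $z_j$ on a small semicircle, and is closed by a large semicircle, on which $H\to1$. For real $x$, let $\alpha(x)=-\arg(\omega-x)$, which increases from $0$ to $\pi$. At $\zeta=x$, the $j$th term of Eq.~\eqref{eq:H} has the argument
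\begin{equation}
 \begin{cases}
 -(1-s)\,\alpha(z_j), & z_j<x,\\
 (1-s)\,[\pi-\alpha(z_j)], & z_j>x.
 \end{cases}
 \label{eq:args}
\end{equation}
All terms, including the constant, lie in the sector between the angles $-(1-s)\alpha(x)$ and $(1-s)[\pi-\alpha(x)]$. Its opening angle is less than $\pi$. On the real parts of $\mathcal C$, the function $H$ therefore avoids $(-\infty,0]$.

On the semicircle around $z_j$, the $j$th term dominates. Its argument grows by $(1+s)\pi$, from $(1-s)[\pi-\alpha(z_j)]$ to $2\pi-(1-s)\alpha(z_j)$. Each black hole thus contributes one full turn, and $H(\cdot,\omega)$ has exactly $N$ zeros in $\HH$, counted with multiplicity.

Near each of its zeros, $H$ equals $\omega-f(\zeta)$ times a nonvanishing function. Hence $f$ takes every value in $\HH^-$ exactly $N$ times. By Rouch\'e's theorem, the $N$ preimages depend continuously on the value. Preimages of compact sets are therefore compact; that is, $f$ is proper and of degree $N$.

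The degree alone does not bound the number of critical points by $N-1$, since $\Omega$ might have holes. To exclude this, we use the injectivity of $\Phi$ once more. The quotient
\begin{equation}
 Q(\zeta,\omega)=\frac{\Phi(\zeta,\omega)-\Phi(\zeta,-i)}{\omega+i}
\end{equation}
is holomorphic and has no zeros on the convex set $\HH\times\HH^-$. It consequently has a single-valued logarithm. On $\Omega$, we have
\begin{equation}
 \Phi(\zeta,-i)=-\big[f(\zeta)+i\big]\,Q\big(\zeta,f(\zeta)\big).
 \label{eq:factor}
\end{equation}
Along a counterclockwise simple closed curve in $\Omega$ on which $f\neq-i$, the winding number of $f+i$ thus equals that of $\Phi(\cdot,-i)$. The latter is nonnegative, because $\Phi(\cdot,-i)$ is holomorphic on all of $\HH$.

Now let $D\subset\HH^-$ be a closed disk with $-i$ in its interior and with no critical value of $f$ on its boundary. The set $f^{-1}(D)$ is compact and smoothly bounded. Each of its boundary curves, traversed with the set on the left, covers $\partial D$ in the positive sense. The boundary of a hole, traversed counterclockwise, would then give $f+i$ a negative winding number. Hence $f^{-1}(D)$ consists of $c\geq1$ topological disks. By the Riemann-Hurwitz formula, it contains $N-c$ critical points, counted with multiplicity. Such disks $D$ exhaust $\HH^-$, so $f$ has at most $N-1$ critical points.

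In Appendix~\ref{app:fatou}, we verify that Fatou's argument applies to $F$. All fixed points are isolated, and every fixed point with $|f'|\leq1$ is the limit of the iterates under $F$ of some critical point. One critical point cannot serve two fixed points. We obtain
\begin{equation}
 \nst+\nma\leq N-1 .
 \label{eq:stableBound}
\end{equation}

It remains to count the unstable points, for which we use a winding number as in Refs.~\cite{CunhaHerdeiro,CunhaNovo}. The function
\begin{equation}
 H(\zeta,\bar\zeta)=1+\sum_{j=1}^NM_jr_j^{-2s}\ee^{-2i\theta_j}
\end{equation}
is positive on the real axis, diverges at the $z_j$, and tends to one at infinity. Its zeros lie in a compact subset of $\HH$ and are isolated, so $n$ is finite. Along $\mathcal C$, it makes one positive turn on each small semicircle. The gradient $\partial_zW+i\partial_\rho W=is\rho^{s-1}\overline{H(\zeta,\bar\zeta)}$ therefore has the total index $-N$.

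Stable points have index $+1$, and unstable points have index $-1$. At a marginal point, the Hessian has rank one by Eq.~\eqref{eq:eigen}. In suitable local coordinates, $W=-x^2+R(y)$, and the index is $0$ or $\pm1$. No index is smaller than $-1$, so $n\geq N$. No index is larger than $+1$, so $\nun\leq N+\nst+\nma$. Together with Eq.~\eqref{eq:stableBound}, this proves
\begin{equation}
 N\leq n\leq 3N-2
 \label{eq:mainBound}
\end{equation}
for all masses and positions. If there is no marginal orbit, then
\begin{equation}
 n=N+2\nst .
 \label{eq:generic}
\end{equation}

\subsection{Timelike geodesics}\label{sec:upperTime}

Here we set $s=1/2$. Let $\Gamma$ be the zero set of $\partial_zU$ in $\HH$. Since $\partial_\rho U<0$, Eq.~\eqref{eq:circular} has a solution with $\beta<1$ exactly on
\begin{equation}
 \Gamma_+=\{\zeta\in\Gamma:\ U+2\rho\,\partial_\rho U>0\}.
\end{equation}
We call the connected components of $\Gamma_+$ \emph{bands} and denote their number by $\nb$.

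The function $\partial_zU$ is axisymmetric and harmonic in three dimensions. Hence $\Gamma$ consists of smooth arcs with isolated crossings and has no end points in $\HH$. By the maximum principle, it contains no closed loop. Every band therefore has at least two ends, and exactly two if it contains no crossing. To count the ends, we first assume that there is no marginal photon orbit.

The set $\Gamma$ lies in the strip $z_1\leq z\leq z_N$. There, $\partial_z^2U<0$ for large $\rho$, so exactly one arc runs to infinity. On the axis, $\partial_z^2U>0$. Thus $\partial_zU$ has one simple zero in each gap and no other zero on the axis, and exactly one arc ends at each of these $N-1$ points of equilibrium. Near all $N$ of these ends, $U+2\rho\,\partial_\rho U$ is positive.

No band reaches a black hole. If $r_j\to0$ along $\Gamma$, then $\cos\theta_j=O(r_j^2)$, and
\begin{equation}
 U+2\rho\,\partial_\rho U=\frac{M_j\cos2\theta_j}{r_j}+O(1)\to-\infty .
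\end{equation}
All remaining ends lie at photon orbits. Near a nonmarginal photon orbit, $\partial_zW$ and $\partial_\rho W$ are local coordinates, and $\Gamma_+$ is the single arc $\partial_zW=0$, $\partial_\rho W>0$. There are thus $N+n$ ends in total, and Eq.~\eqref{eq:generic} gives
\begin{equation}
 \nb\leq N+\nst ,
 \label{eq:bands}
\end{equation}
with equality if $\Gamma$ has no crossing.

To include marginal orbits, we replace all $M_j$ by $M_j/(1-\delta)$ with a small $\delta>0$. This leaves $\Gamma$ unchanged and shrinks $\Gamma_+$ to the subset on which $U+2\rho\,\partial_\rho U>\delta$. By Sard's theorem, we can choose arbitrarily small $\delta$ that are regular values of this function on the arcs of $\Gamma$ and are not taken at a crossing. The new configuration then has no marginal orbit. Given finitely many of the original bands, each contains a new band once $\delta$ is small enough. Equations~\eqref{eq:stableBound} and~\eqref{eq:bands} therefore imply
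\begin{equation}
 \nb\leq2N-1
 \label{eq:bandBound}
\end{equation}
for all masses and positions.

% -----------------------------------------------------------------
\section{Configurations with the maximal number of circular orbits}\label{sec:sharp}

\subsection{Null geodesics}\label{sec:sharpNull}

For $N=1$, the bounds in Eq.~\eqref{eq:mainBound} coincide. For $N\geq2$, we show that there is a configuration with $N-1$ isotropic photon orbits.

Translations along the axis and the scalings $\zeta\to\lambda\zeta$, $z_j\to\lambda z_j$, $M_j\to\lambda^{2s}M_j$ leave the moments unchanged. We may thus require $z_1=0$ and $\sum_jM_j=1$. Let $X$ be the space of such configurations together with $N-1$ distinct points $\zeta_1,\dots,\zeta_{N-1}\in\HH$. The coordinates
\begin{equation}
 x_l=\ln\frac{M_{l+1}}{M_l},\qquad y_l=-\ln d_l,\qquad \zeta_l,
 \label{eq:coords}
\end{equation}
with $l=1,\dots,N-1$, identify $X$ with an open subset of $\mathbb R^{4(N-1)}$. We look for a zero of the map
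\begin{equation}
 \mathcal E_s=\big(\mu_1(\zeta_l),\mu_2(\zeta_l)\big)_{l=1}^{N-1}:\ X\to\mathbb C^{2(N-1)}
 \label{eq:E}
\end{equation}
at $s=1/2$. The source and the target have the same real dimension.

In Appendix~\ref{app:compact}, we prove that for every $s_0\in(0,1/2)$, the zeros of all maps $\mathcal E_s$ with $s_0\leq s\leq1/2$ lie in one compact subset of $X$. The reason is that a degenerating configuration loses black holes from view and, by Eq.~\eqref{eq:stableBound}, cannot keep $N-1$ isotropic points. We choose an open neighborhood of this subset with compact closure in $X$. The Brouwer degree of $\mathcal E_s$ on it, with respect to the value zero, is independent of $s\in[s_0,1/2]$ by homotopy invariance~\cite{Deimling}.

For small $s$, the equations decouple. Their solutions are hierarchical configurations, in which the row of black holes is repeatedly divided into two widely separated groups. In Appendix~\ref{app:degree}, we show that all hierarchies contribute with the same sign and that
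\begin{equation}
 |\deg\mathcal E_s|=(N-1)!\;\frac1N\binom{2N-2}{N-1}\neq0 .
 \label{eq:degree}
\end{equation}
Hence $\mathcal E_{1/2}$ has a zero.

The corresponding spacetime has $N-1$ stable photon orbits. By Eq.~\eqref{eq:stableBound}, it has no further stable orbit and no marginal one. Equation~\eqref{eq:generic} then gives
\begin{equation}
 \nst=N-1,\quad \nun=2N-1,\quad n=3N-2 .
 \label{eq:extremal}
\end{equation}
Nondegenerate maxima persist under small perturbations. Equation~\eqref{eq:extremal} thus holds on an open set of masses and positions.

All smaller values of $\nst$ occur as well. Take a configuration without marginal orbits, and add a black hole at a fixed new position on the axis with a mass that tends to zero. The stable and marginal orbits then stay in a compact subset of $\HH$. Otherwise, a sequence of them would approach a point of the axis or infinity. In the first case, all $\ep_j$ but at most one tend to $1$. In the second case, all $\ep_j$ with $j\geq1$ approach each other. A limiting distribution is then carried by at most two points and has $|\mu_2|=1$, which contradicts $|\mu_2|\leq1/3$.

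On compact sets, $W$ converges with all derivatives. A sufficiently light additional black hole therefore leaves $\nst$ unchanged and creates no marginal orbit. Starting from Eq.~\eqref{eq:extremal} for $k+1$ black holes, we obtain configurations of $N$ black holes with
\begin{equation}
 (\nst,\nun)=(k,N+k),\qquad k=0,\dots,N-1 .
 \label{eq:all}
\end{equation}
By Eqs.~\eqref{eq:stableBound} and~\eqref{eq:generic}, this is the complete list of possibilities without marginal orbits.

\subsection{Timelike geodesics}\label{sec:sharpTime}

For $N\geq2$, the set $\Gamma$ lies in $z>z_1$, where $\partial_z(1/r_1)\neq0$. The equation $\partial_zU=0$ can there be written as $M_1=h(\rho,z)$ with a smooth function $h$ that does not depend on $M_1$. By Sard's theorem, $\Gamma$ has no crossing for almost every $M_1$. We choose such a value within the open set on which Eq.~\eqref{eq:extremal} holds. Equality then holds in Eq.~\eqref{eq:bands}, and $\nb=2N-1$. The three upper bounds are thus attained by the same spacetime.

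\subsection{Some explicit cases}\label{sec:cases}

For the dihole, consider the triangle with vertices $z_1$, $z_2$, and $\zeta$. Its sides are $d=d_1$, $r_1$, and $r_2$, and the opposite angles are $\gamma_0=\theta_2-\theta_1$, $\gamma_1=\pi-\theta_2$, and $\gamma_2=\theta_1$. The condition $\mu_1=0$ reads $w_0+w_1\ee^{-2i\gamma_2}+w_2\ee^{2i\gamma_1}=0$, and its solution is $w_j\propto\sin2\gamma_j$. By the law of sines, $\zeta$ is a photon orbit exactly if the triangle is acute and
\begin{equation}
 (d,M_1,M_2)\propto\big(\sin^2\gamma_j\cos\gamma_j\big)_{j=0,1,2}.
 \label{eq:triangle}
\end{equation}
Equation~\eqref{eq:three} gives $|\mu_2|^2=1-8\cos\gamma_0\cos\gamma_1\cos\gamma_2$. The orbit is therefore stable exactly if
\begin{equation}
 \cos\gamma_0\cos\gamma_1\cos\gamma_2>\frac19 .
 \label{eq:triangleStable}
\end{equation}
In this case, there are exactly four photon orbits. Equations~\eqref{eq:triangle} and~\eqref{eq:triangleStable} parametrize the whole existence region plotted in Ref.~\cite{DolanShipley}. They also show that it is symmetric under all permutations of $d$, $M_1$, and $M_2$.

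The known thresholds provide a check. For $\gamma_1=\gamma_2$, equality in Eq.~\eqref{eq:triangleStable} means $\cos^2\gamma_1=1/6$ or $1/3$. With $d=2$, the masses are then $\sqrt{27/8}$ and $3\sqrt3/2$, which are the values $\bar M$ and $M'$ of Ref.~\cite{Wuensch}; see also Ref.~\cite{ShipleyDolan}. Permuting the second solution gives $d=M_1$ and $M_2/M_1=4\sqrt3/9$, the critical mass ratio of Ref.~\cite{Nakashi2}.

For three black holes, a maximal configuration can be given in closed form. Let
\begin{subequations}\label{eq:triple}
\begin{align}
 (M_1,M_2,M_3)&=(\sinh a\cosh a,\ \sinh a,\ \cosh a),\\
 (z_1,z_2,z_3)&=(0,\ \sinh^2a,\ \cosh^2a).
\end{align}
\end{subequations}
On the semicircle $\zeta=M_1\ee^{i\theta}$, we have $\zeta-z_2=M_2\ee^{i\theta/2}A$ and $\zeta-z_3=-M_3\ee^{i\theta/2}\bar A$ with $A=\ee^{i\theta/2}\cosh a-\ee^{-i\theta/2}\sinh a$. Writing $A^2=\Delta\ee^{i\chi}$, we find
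\begin{subequations}
\begin{align}
 U\mu_k&=2\ee^{-ik\theta}\big(\cos k\theta+\Delta^{-1/2}\cos k\chi\big),\\
 \Delta&=\cosh2a-\sinh2a\cos\theta,\\
 \Delta\cos\chi&=\cosh2a\cos\theta-\sinh2a .
\end{align}
\end{subequations}
Both $\mu_1$ and $\mu_2$ vanish if $\cos\theta\cos\chi=-1/2$ and $\Delta=1/(4\cos^4\theta)$. For $\cosh2a=3+3\sqrt2$, these two equations hold at both angles
\begin{equation}
 \cos\theta=\frac12\left(1+\sqrt2\pm\sqrt{2\sqrt2-1}\right)^{1/2}.
\end{equation}
This spacetime has two stable and five unstable photon orbits.

% -----------------------------------------------------------------
\section{Conclusion}\label{sec:conclusion}

We have determined the largest possible number of circular orbits around $N$ collinear extreme RN black holes. There are between $N$ and $3N-2$ photon orbits, at most $N-1$ of them are stable, and the timelike circular orbits form at most $2N-1$ bands. These bounds need no assumption on the masses or the separations, and none of them can be improved. The four photon orbits and three ranges of timelike orbits found in Ref.~\cite{Wuensch} are the case $N=2$.

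For $N\geq4$, our proof of sharpness shows existence but does not give the masses in closed form. It would be of interest to know whether each hierarchy of Appendix~\ref{app:degree} leads to exactly one configuration with $N-1$ isotropic orbits. We have not treated the stability of the timelike orbits, nor the number of timelike orbits with a prescribed velocity $\beta<1$. For nonextreme or rotating black holes, the orbit equation is no longer of the form~\eqref{eq:H}, and we do not know whether the same bounds hold.

% -----------------------------------------------------------------
\appendix

\section{Stable and marginal orbits attract critical points}\label{app:fatou}

This is Fatou's classical argument, written out for a map that is defined only on a part of $\HH$. The second iterate $g=F\circ F$ is a proper holomorphic map from $F^{-1}(\Omega)$ to $\HH$. It is a covering over the complement of its critical values. Each critical value has the form $F(c)$ or $F(F(c))$, where $c$ is a critical point of $f$. At a fixed point $\zeta_*$ of $F$, we have $g'(\zeta_*)=|f'(\zeta_*)|^2$.

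The map $g$ is not the identity near $\zeta_*$. Otherwise, it would be the identity on a component of its domain. By properness, this component is mapped onto $\HH$, which contradicts $\Omega\neq\HH$. In particular, the fixed points of $F$ are isolated.

Now let $|f'(\zeta_*)|\leq1$, and suppose that no critical point of $f$ has an orbit under $F$ that is defined for all times and converges to $\zeta_*$. Then $\zeta_*$ is not itself critical, so $0<g'(\zeta_*)\leq1$. There is a nonconstant holomorphic function $\Psi$ on some half-plane $\operatorname{Re}t>t_0$ such that
\begin{equation}
 g(\Psi(t))=\Psi(t+1),\qquad \lim_{m\to\infty}\Psi(t+m)=\zeta_* .
 \label{eq:abel}
\end{equation}
For $g'(\zeta_*)<1$, we take $\Psi(t)=K^{-1}\big(g'(\zeta_*)^t\big)$, where $K$ is the Koenigs coordinate, in which $g$ is linear. For $g'(\zeta_*)=1$, we take the inverse of the Fatou coordinate on an attracting petal, in which $g$ is the translation by one. Both coordinates are constructed in Secs.~8 and~10 of Ref.~\cite{Milnor}.

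By Eq.~\eqref{eq:abel}, the orbit under $F$ of every value of $\Psi$ converges to $\zeta_*$. By assumption, $\Psi$ then omits all critical values of $g$. The function $t\mapsto\Psi(t+1)$ on the simply connected set $\operatorname{Re}t>t_0-1$ can therefore be lifted through $g$, and the lift can be chosen to agree with $\Psi$ for $\operatorname{Re}t>t_0$. This extension again satisfies Eq.~\eqref{eq:abel}. Repeating the step, we obtain a nonconstant entire function with values in $\HH$, which contradicts Liouville's theorem.

\section{Sequences of configurations with $N-1$ isotropic points}\label{app:compact}

Consider a sequence of exponents $s\to s_*\in[0,1/2]$ and, for each of them, a zero of $\mathcal E_s$. We suppress the index of the sequence and pass to subsequences whenever necessary. In particular, we assume that the order of the gaps by length is fixed.

Given a point $\zeta_v=a_v+i\rho_v$, we call $\zeta'=(\zeta-a_v)/\rho_v$ its \emph{frame}. In this frame, the black holes lie at $\xi_j=(z_j-a_v)/\rho_v$, and we put $\xi_0=\infty$. With the weights $w_j$ evaluated at $\zeta_v$, we have
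\begin{equation}
 \mathcal W:=\frac1s\left[\frac{W}{W(\zeta_v)}-1\right]
 =\sum_{j=0}^Nw_j\frac{P(\zeta',\xi_j)^s-1}{s},
 \label{eq:rescaled}
\end{equation}
where
\begin{equation}
 P(\zeta',\xi)=\frac{(1+\xi^2)\operatorname{Im}\zeta'}{|\zeta'-\xi|^2},\qquad
 P(\zeta',\infty)=\operatorname{Im}\zeta'
\end{equation}
is the Poisson kernel of the hyperbolic plane $\HH$. If a M\"obius transformation of $\HH$ is applied to both arguments, $P$ changes only by a positive factor that is independent of $\zeta'$. At $s=0$, we read $(P^s-1)/s$ as $\ln P$. Then $\mathcal W$ and all its derivatives depend continuously, locally uniformly in $\zeta'$, on $s$, the weights, and the $\xi_j\in\mathbb R\cup\{\infty\}$. These parameters range over a compact set.

If $\zeta_v$ is isotropic, the Hessian of $\mathcal W$ at $\zeta'=i$ is $-(1-s)/2$ times the unit matrix, and the third derivatives are uniformly bounded nearby. Hence there is no other stationary point within a fixed hyperbolic distance, and the $\zeta_l$ cannot collide.

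We may assume that each hyperbolic distance between two of the $\zeta_l$ either converges or tends to infinity. This divides the $\zeta_l$ into \emph{clusters} of points at bounded distance. In each cluster $v$, we choose one point $\zeta_v$. We may assume that the weights, the positions $\xi_j$, and the points of the cluster converge in its frame. A maximal set of black holes with the same finite limiting position is called a \emph{block}. A point of $\mathbb R\cup\{\infty\}$ with positive total limiting weight is called an \emph{atom}. Let $k_v$ be the number of points in the cluster, $b_v$ the number of blocks, and $m_v$ the number of atoms. At $\zeta_v$, we have $\ep_j=(\xi_j+i)/(\xi_j-i)$, and the equations $\mu_1=\mu_2=0$ pass to the limit. Thus
\begin{equation}
 3\leq m_v\leq b_v+1 .
 \label{eq:atoms}
\end{equation}

We claim that $k_v\leq m_v-2$. For $s_*>0$, we move one atom to infinity by a M\"obius transformation. The limit of $1+s\mathcal W$ then becomes a positive multiple of a function of the form~\eqref{eq:W} with $m_v-1$ centers. The conditions $\partial_\zeta W=\partial_\zeta^2W=0$ pass to the limit and are conformally invariant. This function thus has $k_v$ distinct isotropic points, and Eq.~\eqref{eq:stableBound} gives the claim.

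For $s_*=0$, the limit of $\mathcal W$ is $\sum_jw_j\ln P(\zeta',\xi_j)$. Along the hyperbolic geodesic $\zeta'=i\ee^t$, the function $\ln P$ is linear in $t$ for $\xi=0,\infty$. Otherwise it equals $t-\ln(\ee^{2t}+\xi^2)+\text{const}$ and is strictly concave. By M\"obius covariance and $m_v\geq3$, the limit is strictly concave along every geodesic. It has only one stationary point, the conformal barycenter of Douady and Earle~\cite{DouadyEarle}. Hence $k_v=1\leq m_v-2$.

We say that $v$ \emph{resolves} the gap $l$ if $\xi_l$ and $\xi_{l+1}$ have distinct finite limits. The black holes with finite limits are consecutive, so $v$ resolves exactly $b_v-1\geq1$ gaps. If $v$ resolves $l$, it stays at bounded hyperbolic distance from $z_l+id_l$. No gap is therefore resolved by two clusters, and
\begin{align}
 N-1=\sum_vk_v&\leq\sum_v(m_v-2)\notag\\
 &\leq\sum_v(b_v-1)\leq N-1 .
 \label{eq:chain}
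\end{align}
Equality holds throughout. Every gap is resolved by exactly one cluster, and $k_v=b_v-1$. Moreover, in each frame, all blocks and the point at infinity are atoms.

The clusters are nested as follows. In the frame of the cluster that resolves the largest gap, all black holes have finite limits. Suppose that a block $S$ of some cluster $v$ contains more than one black hole, and let $v'$ resolve the largest gap inside $S$. Then $\rho_{v'}$ is comparable to the diameter of $S$, and $\rho_{v'}/\rho_v\to0$. The distance of the other black holes from $S$ is at least of the order of $\rho_v$. Hence exactly the members of $S$ have finite limits in the frame of $v'$. In the frame of $v$, the point $\zeta_{v'}$ tends to the position of $S$, so that
\begin{equation}
 \frac{|\zeta_{v'}-z_j|}{|\zeta_v-z_j|}\to
 \begin{cases}0,& j\in S,\\ c_j\in(0,\infty),& j\notin S.\end{cases}
 \label{eq:ratio}
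\end{equation}

Let $s_*>0$. At $\zeta_v$, the block $S$ contributes a fraction of $U$ that stays bounded away from zero. By Eq.~\eqref{eq:ratio}, its fraction at $\zeta_{v'}$ tends to one. Infinity is then not an atom for $v'$, which is a contradiction. All blocks are therefore single black holes. The cluster that resolves the largest gap resolves all gaps and is the only one. In its frame, $\xi_1,\dots,\xi_N$ have distinct finite limits, and $w_0,\dots,w_N$ have positive limits. We have
\begin{equation}
 M_j=\frac{w_j}{w_0}\,(1+\xi_j^2)^s\rho_v^{2s},\qquad a_v=-\xi_1\rho_v .
\end{equation}
The normalization $\sum_jM_j=1$ shows that $\rho_v$ has a finite positive limit. The sequence thus converges in $X$. This is the compactness used in Sec.~\ref{sec:sharpNull}.

Let $s_*=0$. Then $k_v=1$, $b_v=2$, and $m_v=3$ for all $v$. We renumber the points such that $\zeta_l$ resolves the gap $l$. The largest gap divides the row of black holes into two parts. Each part with more than one member is again divided by its largest gap, and so on. This defines a binary tree $T$. Each gap $l$ divides a set $S_l$ into a lower part $S_l^-$ and an upper part $S_l^+$, and these are the two blocks of $\zeta_l$. We write $k\succ l$ if $S_k\supsetneq S_l$. In this case, $C_{kl}$ denotes the one of the two parts $S_k^\pm$ that does not contain $S_l$. With $M(S)=\sum_{j\in S}M_j$, we define
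\begin{equation}
 \tau_l=d_l^{-2s},\qquad B_l=1+\sum_{k\succ l}\tau_kM(C_{kl}),
\end{equation}
and
\begin{subequations}\label{eq:pq}
\begin{gather}
 p_l=\ln\frac{M(S_l^+)}{M(S_l^-)},\qquad q_l=\ln\frac{\tau_lM(S_l)}{2B_l},\\
 \eta_l=\frac{\zeta_l-z_l}{d_l}.
\end{gather}
\end{subequations}

The distance $|\zeta_l-z_j|$ is comparable to $d_l$ for $j\in S_l$. By Eq.~\eqref{eq:ratio}, it is comparable to $d_k$ for $j\in C_{kl}$. Since $s\to0$, the corresponding powers $r_j^{-2s}$ equal $\tau_l$ or $\tau_k$ up to factors that tend to one. The weights of the three atoms are thus asymptotically in the ratio
\begin{equation}
 B_l:\tau_lM(S_l^-):\tau_lM(S_l^+).
 \label{eq:weights}
\end{equation}
By Eq.~\eqref{eq:three}, the limiting weights are equal and the three unit vectors form an equilateral triangle. The latter means $\theta_l\to\pi/3$ and $\theta_{l+1}\to2\pi/3$. We conclude that
\begin{equation}
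 (p_l,q_l,\eta_l)\to(0,0,\ee^{i\pi/3})\quad\text{for all }l.
 \label{eq:limit}
\end{equation}

\section{Brouwer degree for small exponents}\label{app:degree}

Fix any binary tree $T$, that is, any way of dividing $\{1,\dots,N\}$ successively into two consecutive parts. Equations~\eqref{eq:pq} then define coordinates on $X$. The $p_l$ determine the normalized masses. The $q_l$ then determine the $\tau_l$, starting from the root of the tree, and the $\eta_l$ determine the points. The masses and the $\tau_l$ are functions of $(p,q)$ that do not involve $s$.

These coordinates have the same orientation as the coordinates~\eqref{eq:coords}, whatever the tree. Indeed, $p_l-x_l$ depends only on the $x_k$ with $l\succ k$. The difference $q_l-2sy_l$ depends only on the masses and on the $y_k$ with $k\succ l$. Finally, $\eta_l$ depends only on $\zeta_l$ and on the gaps. The Jacobian is triangular in a suitable order, and its diagonal entries $1$, $2s$, and $1/d_l$ are positive.

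At $p=q=0$, the three numbers in Eq.~\eqref{eq:weights} are equal. One step down the tree then halves $M(S_l)$ and doubles $B_l$, so that $\tau_l$ is multiplied by four. Let $\mathcal B\subset\mathbb R^4$ be a small closed ball around $(0,0,\ee^{i\pi/3})$, independent of $s$. On $\mathcal B^{N-1}$, we have $0<\operatorname{Re}\eta_l<1$ and $\tau_l\geq2\tau_k$ for $k\succ l$. Hence
\begin{equation}
 d_l/d_k\leq2^{-1/(2s)}\quad\text{for }k\succ l .
 \label{eq:hierarchy}
\end{equation}
Each $\zeta_l$ lies above its own gap, so $\mathcal B^{N-1}$ defines a compact subset $X_T$ of $X$. By Eq.~\eqref{eq:hierarchy}, the lengths of the gaps determine the tree. The sets $X_T$ and their images under permutations of the $\zeta_l$ are therefore pairwise disjoint. For sufficiently small $s$, their interiors contain all zeros of $\mathcal E_s$. Otherwise, there would be a sequence of zeros with $s\to0$ for which no subsequence obeys Eq.~\eqref{eq:limit}.

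Let $s\to0$. By Eq.~\eqref{eq:hierarchy}, the following limits are uniform on $\mathcal B^{N-1}$. The ratio $(\zeta_l-z_j)/d_l$ tends to $\eta_l$ for $j\in S_l^-$ and to $\eta_l-1$ for $j\in S_l^+$. The ratio $(\zeta_l-z_j)/d_k$ tends to $\pm1$ for $j\in C_{kl}$. It follows that $\mathcal E_s$ converges uniformly to $\big(\mathcal F(p_l,q_l,\eta_l)\big)_{l=1}^{N-1}$. Here $\mathcal F(p,q,\eta)$ is the pair $(\mu_1,\mu_2)$ for the three unit vectors
\begin{equation}
 1,\qquad \frac{\bar\eta}{\eta},\qquad \frac{\bar\eta-1}{\eta-1}
\end{equation}
with weights in the ratio
\begin{equation}
 1:\frac{2\ee^{q}}{1+\ee^p}:\frac{2\ee^{p+q}}{1+\ee^p}.
\end{equation}
The map $\mathcal F$ is the same for all $l$ and all trees. Its only zero is the center of $\mathcal B$.

This zero is nondegenerate. To see this, we use the normalized weights and the phases $\phi_1,\phi_2$ of the last two unit vectors as local coordinates. A variation $\dot w_j,\dot\phi_j$ has $\sum_j\dot w_j=0$ and $\dot\phi_0=0$. We put $Y=\sum_j\dot w_j\ep_j$ and $Z=\frac13\sum_j\dot\phi_j\ep_j$. At the zero, the $\ep_j$ are the cube roots of unity, so $\ep_j^2=\bar\ep_j$ and
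\begin{equation}
 \dot\mu_1=Y+iZ,\qquad \overline{\dot\mu_2}=Y-2iZ .
\end{equation}
If both vanish, then $Y=Z=0$. The three $\dot w_j$ are then equal, and so are the three $\dot\phi_j$. Hence all of them vanish.

Let $\iota=\pm1$ be the degree of $\mathcal F$ on $\mathcal B$. By uniform convergence, $\mathcal E_s$ has the degree $\iota^{N-1}$ on every $X_T$ for small $s$. A permutation of the $\zeta_l$ permutes complex coordinates in the source and in the target of $\mathcal E_s$ and preserves both orientations. Each of the $(N-1)!$ permuted sets thus contributes $\iota^{N-1}$ as well. The number of binary trees is the Catalan number $\frac1N\binom{2N-2}{N-1}$. Adding all contributions gives Eq.~\eqref{eq:degree}.

% -----------------------------------------------------------------
\begin{thebibliography}{99}

\bibitem{Cardoso} V. Cardoso, A. S. Miranda, E. Berti, H. Witek, and V. T. Zanchin, Phys. Rev. D \textbf{79}, 064016 (2009).
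\bibitem{Keir} J. Keir, Class. Quantum Grav. \textbf{33}, 135009 (2016).
\bibitem{Majumdar} S. D. Majumdar, Phys. Rev. \textbf{72}, 390 (1947).
\bibitem{Papapetrou} A. Papapetrou, Proc. R. Irish Acad. A \textbf{51}, 191 (1947).
\bibitem{HartleHawking} J. B. Hartle and S. W. Hawking, Commun. Math. Phys. \textbf{26}, 87 (1972).
\bibitem{TangTao} N. Tang and Z. Tao, arXiv:2611.24063.
\bibitem{Wuensch} A. W\"unsch, T. M\"uller, D. Weiskopf, and G. Wunner, Phys. Rev. D \textbf{87}, 024007 (2013), arXiv:1301.7560.
\bibitem{ShipleyDolan} J. O. Shipley and S. R. Dolan, Class. Quantum Grav. \textbf{33}, 175001 (2016).
\bibitem{DolanShipley} S. R. Dolan and J. O. Shipley, Phys. Rev. D \textbf{94}, 044038 (2016), arXiv:1605.07193.
\bibitem{Nakashi1} K. Nakashi and T. Igata, Phys. Rev. D \textbf{99}, 124033 (2019).
\bibitem{Nakashi2} K. Nakashi and T. Igata, arXiv:1908.10075.
\bibitem{CunhaHerdeiro} P. V. P. Cunha and C. A. R. Herdeiro, Phys. Rev. Lett. \textbf{124}, 181101 (2020).
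\bibitem{CunhaNovo} P. V. P. Cunha, C. A. R. Herdeiro, and J. P. A. Novo, arXiv:2401.05495.
\bibitem{Moreira} Z. S. Moreira, C. A. R. Herdeiro, and L. C. B. Crispino, arXiv:2502.01759.
\bibitem{Shipley} J. O. Shipley, arXiv:2610.14747.
\bibitem{Arathoon} P. Arathoon, G. Ball, and M. D. Kvalheim, arXiv:2607.27197.
\bibitem{KS} D. Khavinson and G. \'Swi\c{a}tek, Proc. Amer. Math. Soc. \textbf{131}, 409 (2003).
\bibitem{Geyer} L. Geyer, Proc. Amer. Math. Soc. \textbf{136}, 549 (2008).
\bibitem{KN} D. Khavinson and G. Neumann, Proc. Amer. Math. Soc. \textbf{134}, 1077 (2006).
\bibitem{BE} W. Bergweiler and A. Eremenko, Proc. Amer. Math. Soc. \textbf{144}, 2911 (2016).
\bibitem{LeeMakarov} S.-Y. Lee and N. G. Makarov, J. Amer. Math. Soc. \textbf{29}, 333 (2016).
\bibitem{Duren} P. L. Duren, \textit{Univalent Functions} (Springer, New York, 1983).
\bibitem{Deimling} K. Deimling, \textit{Nonlinear Functional Analysis} (Springer, Berlin, 1985), Chap.~1.
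\bibitem{Milnor} J. Milnor, \textit{Dynamics in One Complex Variable}, 3rd ed. (Princeton University Press, Princeton, 2006).
\bibitem{DouadyEarle} A. Douady and C. J. Earle, Acta Math. \textbf{157}, 23 (1986).

\end{thebibliography}

\end{document}
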